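\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{observation}{Observation}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{marking}{Marking Scheme}[section]
\newtheorem{rrule}{Reduction Rule}[section]

\newcommand{\SC}{\textsc{Split Contraction}}
\newcommand{\GSC}{\textsc{Gap Split Contraction}}
\newcommand{\FPT}{\textsf{FPT}}
\newcommand{\PIH}{\textsf{PIH}}
\newcommand{\collapse}{\ensuremath{\mathsf{NP}\subseteq\mathsf{coNP/poly}}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\OPT}{OPT}
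\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\miss}{miss}
\DeclareMathOperator{\fp}{fp}
\DeclareMathOperator{\SpC}{SpC}

\title{Tight Bounds on the Parameterized Approximability of\\ Contraction to Split Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \SC{} we want to turn a graph into a split graph by contracting at most $k$ edges. The problem is $\mathsf{W[1]}$-hard. Gunda, Jain, Lokshtanov, Saurabh and Tale gave a $(2+\epsilon)$-approximate polynomial kernel for it, and hence an \FPT-approximation with the same ratio. They excluded ratios below $5/4$ under \textsf{Gap-ETH} and conjectured that $5/4$ can be achieved. We prove this conjecture and determine the threshold ratio for both \FPT{} algorithms and polynomial kernels. The two thresholds are different.
\begin{itemize}
\item \SC{} has a deterministic $\frac54$-approximation algorithm running in time $2^{\OO(k^2)}n^{\OO(1)}$.
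\item No smaller ratio is possible in \FPT{} time under the Parameterized Inapproximability Hypothesis (\PIH). This assumption cannot be weakened: for every $1<\alpha<\frac54$, the $\alpha$-gap version of the problem is \FPT{} if and only if \PIH{} is false.
\item For every $\epsilon>0$ there is a $(\frac32+\epsilon)$-approximate polynomial kernel. There is no $(\frac32-\epsilon)$-approximate polynomial kernel unless \collapse.
\end{itemize}
\end{abstract}

\section{Introduction}\label{sec:intro}

Many graph modification problems become harder when the allowed operation is edge contraction. Split graphs, whose vertices can be partitioned into a clique and an independent set, are a good example. They have finitely many forbidden induced subgraphs, so reaching a split graph by $k$ deletions or additions is fixed-parameter tractable~\cite{Cai96}. In contrast, Agrawal et al.~\cite{ALSZ19} proved that the following problem is $\mathsf{W[1]}$-hard.

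\begin{center}
\fbox{\parbox{0.93\textwidth}{\SC\hfill\textbf{Parameter:} $k$\\
\textbf{Input:} A graph $G$ and an integer $k$.\\
\textbf{Question:} Is there a set $F$ of at most $k$ edges such that $G/F$ is a split graph?}}
\end{center}

Gunda et al.~\cite{GJLST21} began the study of its parameterized approximability. They obtained a $(2+\epsilon)$-approximate kernel of polynomial size, and showed that under \textsf{Gap-ETH} no \FPT{} algorithm has ratio $\frac54-\delta$. They asked whether this gap can be narrowed, and conjectured that a $\frac54$-\FPT-approximation exists. To our knowledge, neither bound has been improved. The lower bound also needs a new basis, since refutations of \textsf{ETH}, and therefore of \textsf{Gap-ETH}, were announced in October 2026~\cite{Cla26,Ope26}.

\paragraph{Our Results and Methods.}
Write $\opt(G)$ for the least number of contractions that make $G$ a split graph. Formal definitions of the other terms are in Section~\ref{sec:prelim}. Our first result is the conjecture of Gunda et al., with no loss in the ratio.

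\begin{theorem}\label{thm:fpt}
There is a deterministic algorithm that, given an $n$-vertex graph $G$ and an integer $k\ge\opt(G)$, runs in time $2^{\OO(k^2)}n^{\OO(1)}$ and finds a set $F$ of at most $\frac54\opt(G)$ edges such that $G/F$ is a split graph.
\end{theorem}

Our second result improves the ratio of their kernel.

\begin{theorem}\label{thm:kernel}
For every $\epsilon>0$, \SC{} has a $(\frac32+\epsilon)$-approximate kernel with $k^{\OO(1/\epsilon^2)}$ vertices.
\end{theorem}

\paragraph{Overview of the proofs of Theorems~\ref{thm:fpt} and~\ref{thm:kernel}.}
A solution is a vertex cover partitioned into connected, pairwise adjacent sets, which we call bags. Giving up one bag costs one extra contraction. Apart from a set $T$ of $\OO(k)$ vertices, the graph consists of a clique $X$ and an independent set $Y$. The difficulty is to choose which vertices of $Y$ to use. An exchange argument shows that, with one exception, every bag that meets $Y$ costs at least two contractions. Giving up all these bags loses a factor of $3/2$. What remains is essentially a connected vertex cover problem, and this leads to the kernel.

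In \FPT{} time we can guess how each small bag is attached to $T$, and look for a substitute that is attached in the same way. A substitute may have the wrong non-neighbors in $X$. However, if two substitutes have no common non-neighbor in $X$, their union is adjacent to all of $X$. We therefore choose substitutes with disjoint sets of non-neighbors and merge them in pairs, which costs one extra contraction for every four. If the greedy choice fails, it exposes $\OO(k^2)$ vertices, one of which is incident to the optimal solution. We guess that vertex and add it to $T$. This can happen at most $2k$ times.

\medskip
Both ratios are optimal. In $\alpha$-\GSC{} we must distinguish $\opt(G)\le k$ from $\opt(G)>\alpha k$.

\begin{theorem}\label{thm:pih}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] \PIH{} holds.
\item[(ii)] For every $1<\alpha<\frac54$, $\alpha$-\GSC{} is not \FPT.
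\item[(iii)] For some $\alpha>1$, $\alpha$-\GSC{} is not \FPT.
\end{enumerate}
In particular, under \PIH{} there is no $(\frac54-\delta)$-\FPT-approximation algorithm for any $\delta>0$.
\end{theorem}

\begin{theorem}\label{thm:nokernel}
For every $\alpha<\frac32$, \SC{} has no $\alpha$-approximate kernel of polynomial size unless \collapse.
\end{theorem}

\paragraph{Overview of the proofs of Theorems~\ref{thm:pih} and~\ref{thm:nokernel}.}
For the hardness part of Theorem~\ref{thm:pih} we use the gadgets of~\cite{GJLST21}. We start from a constraint satisfaction problem instead of \textsc{Densest-$k$-Subgraph}, and analyze the construction by counting bags. For the converse we describe a solution by one constraint of unbounded arity per small bag, and reduce the arity with the Hadamard code.

Theorem~\ref{thm:nokernel} needs a different construction, in which merging bags in pairs does not help. We compose many instances of \textsc{Sat} into a graph with $m$ gadgets. If some instance is satisfiable, each gadget yields a bag of three vertices, and the cost is $2m$. Otherwise, however the gadgets are arranged into many groups of bounded size, some two groups have no edge between them. Almost all bags are then lost, and the cost is close to $3m$. The proof combines \textsc{Label Cover}, a disperser, and a random choice of one consistency test for each pair of gadgets.

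\paragraph{Related Work.}
Cai and Guo~\cite{CG13} showed that \textsc{Clique Contraction} is \FPT. Gunda et al.~\cite{GJLST21} gave a $(1+\epsilon)$-approximate polynomial kernel for it, and excluded every \FPT-approximation for \textsc{Chordal Contraction} unless $\FPT=\mathsf{W[1]}$. Approximate kernels and gap compositions are due to Lokshtanov et al.~\cite{LPRS17}. Our kernel combines their marking of common neighbors for \textsc{Connected Vertex Cover} with the marking of non-neighbors from~\cite{GJLST21}. Branching on a failed greedy packing is known as greedy localization~\cite{DFRS04}. Dispersers are a standard tool for amplifying gaps~\cite{Zuc96}.

\PIH{} was formulated by Lokshtanov et al.~\cite{LRSZ20}. It follows from \textsf{ETH}~\cite{GLRSW24}, so it is a weaker assumption than \textsf{Gap-ETH}. As far as we know, it has not been refuted, and it is open whether it follows from $\FPT\ne\mathsf{W[1]}$. Karthik, Lee and Manurangsi~\cite{KLM24} related \PIH{} to \textsc{Max Coverage} and \textsc{$k$-Median} in the spirit of Theorem~\ref{thm:pih}. We use vector-valued Hadamard codes as in~\cite{Lin21,GLRSW24}.

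\paragraph{Guide to the paper.}
Section~\ref{sec:prelim} contains definitions and a few facts about bags. Sections~\ref{sec:fpt} and~\ref{sec:kernel} give the algorithm and the kernel. Sections~\ref{sec:pih} and~\ref{sec:nokernel} prove Theorems~\ref{thm:pih} and~\ref{thm:nokernel}. These four sections are independent, except that Section~\ref{sec:converse} uses the beginning of Section~\ref{sec:fpt}. Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graph Theoretic Definitions and Notations}

Graphs are finite and simple, and $[p]=\{1,\dots,p\}$. For a vertex set $W$, we write $N(W)$ for the set of vertices outside $W$ that have a neighbor in $W$, and $N[W]=W\cup N(W)$. The set $W$ is \emph{connected} if $G[W]$ is connected. Two disjoint sets are \emph{adjacent} if some edge joins them. A graph is split if and only if it has no induced $2K_2$, $C_4$ or $C_5$~\cite{FH77}.

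\subsection{Graph Contraction}

A \emph{solution} is an edge set $F$ such that $G/F$ is a split graph. The \emph{witness sets} of $F$ are the vertex sets of the components of $(V(G),F)$. In this subsection $G$ is connected and is not a split graph.

\begin{definition}
A \emph{clique family} is a family of nonempty, connected, pairwise disjoint and pairwise adjacent vertex sets, called \emph{bags}. A bag is \emph{trivial} if it has one vertex. A \emph{model} is a clique family $\cW$ whose union $V(\cW)$ is a vertex cover of $G$. Its \emph{cost} is $|V(\cW)|-|\cW|=\sum_{W\in\cW}(|W|-1)$.
\end{definition}

The union of a nonempty clique family is connected. Part (a) of the next lemma restates an observation from~\cite{GJLST21}. It shows that $\opt(G)$ is the minimum cost of a model.

\begin{lemma}\label{lem:model}
The following can be done in polynomial time.
\begin{enumerate}
\item[(a)] Turn a model of cost $c$ into a solution of size $c$, and a solution $F$ into a model of cost at most $|F|$.
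\item[(b)] Given a connected vertex cover $C$ and a possibly empty clique family $\cK$ in $G[C]$, find a model of cost at most $|C|-|\cK|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Contracting a spanning tree of each bag of a model gives a split graph. Conversely, take a split partition of $G/F$ with a nonempty clique side. Let $W$ be a witness set on the independent side with $|W|\ge2$. Since $G$ is connected, some $u\in W$ has a neighbor in a witness set $W'$ on the clique side. Choose a leaf $v\ne u$ of a spanning tree of $G[W]$, and move $W\setminus\{v\}$ into $W'$. This does not change the number of sets. After we do this for every such $W$, the sets on the clique side form a model of cost at most $|F|$.

(b) If $\cK$ is empty, take $\{C\}$. Otherwise, while some vertex of $C$ is in no bag, one such vertex has a neighbor in a bag. Add it to that bag.
\end{proof}

\begin{observation}\label{obs:basic}
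Let $\cW$ be a model of cost $c$.
\begin{enumerate}
\item[(a)] There are at most $c$ non-trivial bags, and they contain at most $2c$ vertices in total.
\item[(b)] At most $c+1$ vertices of any independent set lie in $V(\cW)$. Hence a vertex with $c+2$ pairwise non-adjacent neighbors lies in $V(\cW)$.
\item[(c)] Among any $2c+2$ vertices of a clique, some vertex forms a trivial bag.
\item[(d)] Given a clique $X$, we can find a model of cost at most $c+1$ whose union contains $X$.
\end{enumerate}
\end{observation}
\begin{proof}
Part (a) is immediate. An independent set contains at most $|W|-1$ vertices of a non-trivial bag $W$, and at most one trivial bag. This gives (b). At most one vertex of a clique is outside $V(\cW)$, and we can add it to the bag of any of its neighbors. This gives (c) and (d).
\end{proof}

The next lemma is the exchange argument mentioned in the introduction.

\begin{lemma}\label{lem:pairs}
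Let $\cW$ be a model and let $U$ be an independent set with $N(U)\subseteq V(\cW)$. There is a model of no larger cost, whose union contains $V(\cW)\setminus U$, in which no trivial bag meets $U$ and at most one bag of size two meets $U$.
\end{lemma}
\begin{proof}
Removing vertices of $U$ from $V(\cW)$ leaves a vertex cover. So we can discard a trivial bag contained in $U$. Suppose that $\{a,y\}$ and $\{a',y'\}$ are different bags with $y,y'\in U$. An edge between them is not $yy'$, so by symmetry we may assume that $a'$ has a neighbor in $\{a,y\}$. Replace the two bags by $\{a,y,a'\}$. The new bag is connected. It is adjacent to all other bags because it contains $\{a,y\}$, and the cost is unchanged. Each operation removes a vertex of $U$ from the model, so the process stops.
\end{proof}

\begin{lemma}[\cite{GJLST21}]\label{lem:modulator}
In polynomial time we can either conclude that $\opt(G)>k$, or find a partition $(S,X,Y)$ of $V(G)$ such that $|S|\le10k$, $G[S]$ is not split, $X$ is a clique and $Y$ is independent.
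\end{lemma}
\begin{proof}
Take a maximal collection of disjoint induced copies of $2K_2$, $C_4$ and $C_5$, and let $S$ be its union. Then $G-S$ is split. Every solution has an endpoint in each copy, so there are at most $2k$ copies if $\opt(G)\le k$.
\end{proof}

\subsection{Parameterized Complexity and Lossy Kernelization}\label{sec:param}

As in~\cite{GJLST21,LPRS17}, the \emph{value} of a solution $F$ is $\SpC(G,k,F)=\min\{|F|,k+1\}$, and $\OPT(G,k)=\min\{\opt(G),k+1\}$. A spanning forest is always a solution, and it has optimal value if $\opt(G)>k$. An \emph{$\alpha$-\FPT-approximation algorithm} finds a solution of value at most $\alpha\OPT(G,k)$ in \FPT{} time. Run with parameter $\lceil\alpha k\rceil$, it solves $\alpha$-\GSC.

An \emph{$\alpha$-approximate kernel} consists of two polynomial-time algorithms. The \emph{reduction algorithm} maps $(G,k)$ to an instance $(G',k')$ whose size is bounded by a function of $k$. The \emph{solution lifting algorithm} receives both instances and a solution $F'$ of $(G',k')$. It returns a solution $F$ with
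\[
\frac{\SpC(G,k,F)}{\OPT(G,k)}\le\alpha\cdot\frac{\SpC(G',k',F')}{\OPT(G',k')}.
\]

\emph{In our algorithms we may assume that $G$ is connected and not split, and that $k\ge1$.} To justify connectivity, delete isolated vertices. Let $D$ be a largest component, and let $r$ be the size of a spanning forest of $G-D$. A solution contracts all components but one to single vertices, so $\opt(G)\ge r$. If $r>k$, we are done. If $r\le k$ and $|D|\le k+1$, then $G$ has at most $3k+1$ vertices. It is then its own kernel, and can be solved in time $2^{\OO(k^2)}$. In the remaining case no set of $k$ edges contracts $D$ to a vertex, so $\OPT(G,k)=r+\OPT(G[D],k-r)$. We pass to $(G[D],k-r)$ and add the spanning forest to any solution that we find. This does not increase approximation ratios, and it preserves the answer to the gap problem.

A \emph{2-CSP} $\Gamma$ consists of variables with explicitly given finite domains, and a list of constraints on pairs of distinct variables. We write $\val(\Gamma)$ for the largest fraction of constraints that one assignment satisfies. The parameter is the number of variables plus the number of constraints. We call $\Gamma$ \emph{bipartite} if the variables are divided into left and right variables, and each constraint has one of each.

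\begin{definition}[\PIH~\cite{LRSZ20}, in the form used in~\cite{GLRSW24}]
There is $\eta>0$ such that no \FPT{} algorithm distinguishes 2-CSPs with $\val(\Gamma)=1$ from those with $\val(\Gamma)<1-\eta$.
\end{definition}

We need two standard consequences of parallel repetition. For (a), pass to the constraint--variable projection game and repeat it a constant number of times. The bound of Rao~\cite{Rao11} on the repeated game does not depend on the domain size. Part (b) is the \textsf{NP}-hardness of \textsc{Label Cover}~\cite{ALMSS98,Raz98}.

\begin{proposition}\label{prop:rep}
Let $\gamma>0$ be a constant.
\begin{enumerate}
\item[(a)] Under \PIH, no \FPT{} algorithm distinguishes $\val(\Gamma)=1$ from $\val(\Gamma)\le\gamma$.
\item[(b)] There are a finite set $\Sigma$ and a polynomial-time map from strings $x$ to bipartite 2-CSPs $\Gamma_x$ with domain $\Sigma$, such that $\val(\Gamma_x)=1$ if $x\in\textsc{Sat}$ and $\val(\Gamma_x)\le\gamma$ otherwise.
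\end{enumerate}
\end{proposition}

\begin{proposition}[Linearity test~\cite{BLR93,BCLR08}]\label{prop:blr}
Let $H:\mathbb F_2^p\to\mathbb F_2^h$ and $\delta<1/6$. If $H(a)+H(b)\ne H(a+b)$ for at most a $\delta$ fraction of pairs $(a,b)$, then some linear map differs from $H$ on at most a $2\delta$ fraction of points.
\end{proposition}

\section{\FPT{} Approximation Algorithm for \SC}\label{sec:fpt}

We first determine, up to a small number of possibilities, a set of vertices that the model has to contain.

\begin{definition}
A \emph{frame} is a partition $(T,X,Y)$ of $V(G)$ in which $X$ is a clique and $Y$ is independent. A model $\cW$ \emph{fits} the frame if $T\cup X\subseteq V(\cW)$. For a vertex set $W$, let $\miss(W)=X\setminus N[W]$.
\end{definition}

Note that $T\cup X$ is a vertex cover, and that $\miss(W)=\emptyset$ if $W$ meets $X$.

\begin{lemma}\label{lem:frames}
In time $2^{\OO(k)}n^{\OO(1)}$ we can list frames with $|T|\le11k+1$ such that every model of cost at most $k$ fits one of them.
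\end{lemma}
\begin{proof}
Let $(S,X_0,Y_0)$ be given by Lemma~\ref{lem:modulator}. There are at most $2^{10k}(n+1)$ independent sets $J\subseteq S\cup X_0$. For each of them form the frame
\[
T=(S\setminus J)\cup(N(J)\cap Y_0),\qquad X=X_0\setminus J,\qquad Y=J\cup(Y_0\setminus N(J)),
\]
and keep it if $|T|\le11k+1$. For a model $\cW$ of cost at most $k$, consider $J=(S\cup X_0)\setminus V(\cW)$. Then $N(J)\subseteq V(\cW)$, so $\cW$ fits the frame. Also $|N(J)\cap Y_0|\le k+1$ by Observation~\ref{obs:basic}(b).
\end{proof}

We describe the algorithm as a sequence of guesses about an optimal model, and analyze the branch in which all guesses are correct.

\paragraph{Initial guesses.}
Let $c=\opt(G)\le k$. Guess a frame that is fitted by a model $\cW$ of cost $c$. By Lemma~\ref{lem:pairs} with $U=Y$, we may assume that no trivial bag meets $Y$ and that at most one bag of size two does. The model $\cW$ is fixed from now on. Let $Q$ be the union of its non-trivial bags, so $|Q|\le2k$. If we move a vertex of $V(\cW)$ into $T$, we obtain another frame that $\cW$ fits. The letters $T,X,Y$ always refer to the current frame.

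Call a bag \emph{small} if it has at most four vertices, and \emph{large} otherwise. Guess the bag of size two that meets $Y$, if it exists, and move it into $T$. If there are small bags, guess one of maximum size, call it $W_1$, and move it into $T$. Now
\begin{equation}\label{eq:three}
\text{every bag that meets $Y$ has at least three vertices.}
\end{equation}
Let $W_1,\dots,W_p$ be all the small bags other than the trivial bags contained in $X$. Then $p\le|T|+k=\OO(k)$, and $p=0$ only if there is no small bag. All later moves involve only vertices of $Q$. They do not change this list, and they preserve~\eqref{eq:three}.

The \emph{profile} of a vertex set $W$ consists of $|W|$, $W\cap T$, $N[W]\cap T$, and a bit saying whether $W$ meets $X$. The \emph{footprint} of $W$ is
\[
\fp(W)=(W\setminus T)\cup\miss(W).
\]
We guess $p$ and the profiles of $W_1,\dots,W_p$. Whenever a vertex is moved into $T$, we update them by guessing three bits per bag. A \emph{candidate for $i$} is a connected set that has the same profile as $W_i$ and a footprint of size at most $2k$. Candidates have at most four vertices, so they can be listed in polynomial time.

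\begin{claim}\label{cl:fp}
For every $i$, we have $\fp(W_i)\subseteq Q\setminus T$. In particular, $W_i$ is a candidate for $i$.
\end{claim}
\begin{proof}
If $W_i$ is trivial, it lies in $T$. Hence $W_i\setminus T\subseteq Q$. A vertex of $X\setminus Q$ forms a trivial bag different from $W_i$, and so has a neighbor in $W_i$. Hence $\miss(W_i)\subseteq Q$.
\end{proof}

\paragraph{One round of the algorithm.}
Call an index $i$ \emph{loose} if $W_i$ meets $Y$ but not $X$. This can be read from the profile.
\begin{enumerate}
\item If some $W_i$ is contained in $T$, it is known from its profile. If such a bag has $\miss(W_i)\neq\emptyset$, move a vertex of $\miss(W_i)$ into $T$ and start a new round.
\item For $i=1,\dots,p$, choose a candidate $W_i'$ for $i$ whose footprint is disjoint from $\fp(W_1')\cup\dots\cup\fp(W_{i-1}')$. If this is impossible for some $i$, then this union meets $\fp(W_i)$. Guess a vertex of the intersection, move it into $T$, and start a new round.
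\item Arrange the loose indices in pairs, leaving out one index if their number is odd. Let $\cK$ consist of
\begin{itemize}
\item the set $W_i'$ for every index $i$ that is not loose,
\item the set $W_i'\cup W_j'$ for every pair $\{i,j\}$, and
\item the set $\{x\}$ for every $x\in X\setminus(W_1'\cup\dots\cup W_p')$.
\end{itemize}
Compute a smallest connected set $C\supseteq T\cup V(\cK)$. Output the model that Lemma~\ref{lem:model}(b) gives for $C$ and $\cK$.
\end{enumerate}

By Claim~\ref{cl:fp}, each restart moves a new vertex of $Q$ into $T$. So Step 3 is reached after at most $2k$ restarts. The set left out in Step 3 avoids $X$. Hence $X\subseteq V(\cK)$, and $C$ is a vertex cover.

\begin{claim}\label{cl:family}
The family $\cK$ is a clique family.
\end{claim}
\begin{proof}
The sets $W_i'$ are pairwise disjoint. Indeed, their parts in $T$ are those of the bags $W_i$, and their other parts lie in disjoint footprints. We show next that
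\begin{equation}\label{eq:adj}
\text{if $i\ne j$ and both $W_i'$ and $W_j'$ avoid $X$, then they are adjacent.}
\end{equation}
In this case $W_i$ and $W_j$ also avoid $X$. As $Y$ is independent, an edge between them has an end $t\in T$, say $t\in W_i$. The profiles give $t\in W_i'$ and $t\in N[W_j']$, which proves~\eqref{eq:adj}. In particular, all members of $\cK$ are connected.

Every $K\in\cK$ has $\miss(K)=\emptyset$. This is clear if $K$ meets $X$. If $K=W_i'$ avoids $X$ and $i$ is not loose, then $K=W_i\subseteq T$, and Step 1 ensures it. If $K=W_i'\cup W_j'$, then $\miss(K)=\miss(W_i')\cap\miss(W_j')$, which is empty by Step 2. Thus two members of $\cK$ are adjacent if one of them meets $X$. Otherwise they are adjacent by~\eqref{eq:adj}.
\end{proof}

\begin{claim}\label{cl:cost}
We have $|C|-|\cK|\le\frac54c$.
\end{claim}
\begin{proof}
Let $b$ be the number of large bags and $f$ the number of loose indices. Let $R$ be the union of the large bags and, if $f$ is odd, the set $W_i'$ that was left out. Then $V(\cK)\cup R$ contains $T$. It is also connected. If $p=0$, it equals $V(\cW)$. If $p\ge1$, then $W_1=W_1'$ belongs to $\cK$. It is adjacent to every large bag and, by~\eqref{eq:adj}, to the set that was left out. By the minimality of $C$,
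\[
|C|-|\cK|\le\sum_{K\in\cK}(|K|-1)+|R|\le\sum_{i=1}^p(|W_i|-1)+\Big\lceil\frac f2\Big\rceil+\sum_{W\text{ large}}|W|=c+\Big\lceil\frac f2\Big\rceil+b.
\]
Each large bag contributes at least $4$ to $c$, which settles the case $f=0$. Suppose that $f>0$. By~\eqref{eq:three}, each loose index contributes at least $2$ to $c$. The index $1$ is not loose, and it also contributes at least $2$, because $W_1$ is a small bag of maximum size. So $c\ge4b+2f+2$, and $b+\lceil f/2\rceil\le b+(f+1)/2\le c/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
Try all guesses. Abandon a branch if it needs more than $2k$ restarts, if a step cannot be carried out, or if it does not produce a model. Return the solution given by the cheapest model found. By Claims~\ref{cl:family} and~\ref{cl:cost}, its size is at most $\frac54\opt(G)$.

We always have $|T|=\OO(k)$. There are $2^{\OO(k^2)}n^{\OO(1)}$ initial guesses, and each restart multiplies the number of branches by $2^{\OO(k)}$. The graph $G[T\cup V(\cK)]$ has at most $|T|+1$ components. After contracting them, finding $C$ is a Steiner tree problem with $\OO(k)$ terminals, which takes time $2^{\OO(k)}n^{\OO(1)}$~\cite{DW71}. The total time is $2^{\OO(k^2)}n^{\OO(1)}$.
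\end{proof}

\section{Lossy Kernel for \SC}\label{sec:kernel}

Fix an integer $d\ge2$ and apply Lemma~\ref{lem:modulator}. If it reports $\opt(G)>k$, we output a fixed instance and lift every solution to a spanning tree. Otherwise we have a partition $(S,X,Y)$. We shrink first $Y$ and then $X$. Since $S$ is kept, none of the resulting graphs is split. When a marking scheme asks for more vertices than exist, it marks all that exist.

\begin{marking}\label{ms:nbr}
For every $s\in S$, mark $k+3$ neighbors of $s$ in $Y$.
\end{marking}

\begin{marking}\label{ms:common}
For every $A\subseteq S$ with $|A|\le d+1$, mark one vertex of $Y$ adjacent to all of $A$. Also mark one vertex of $Y$ that is adjacent to all of $A$ and has a neighbor in $X$.
\end{marking}

\begin{rrule}
Let $U$ be the set of unmarked vertices of $Y$, and let $G_1=G-U$.
\end{rrule}

\begin{lemma}\label{lem:reconnect}
Let $C\supseteq X$ be a connected set in $G$, and suppose that $G[C\setminus U]$ has $q\ge1$ components. There is a connected set $C'$ with $C\setminus U\subseteq C'\subseteq V(G_1)$ and $|C'|\le|C|+(q-1)/d$. In particular, $G_1$ is connected.
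\end{lemma}
\begin{proof}
Start with $C'=C\setminus U$ and process the vertices $y\in C\cap U$ one at a time. All neighbors of $y$ in $C$ lie in $(S\cup X)\cap C'$. Suppose that they lie in $j+1$ components of the current graph $G[C']$. If $j=0$, do nothing. Otherwise choose such neighbors $v_0,\dots,v_j$, one from each component. At most one of them is in $X$, since $X$ is a clique.

Cover this sequence by $\lceil j/d\rceil$ intervals of at most $d+1$ vertices, with consecutive intervals sharing a vertex. Let $A$ be the part of an interval that lies in $S$. The existence of $y$ shows that Marking Scheme~\ref{ms:common} marked a vertex adjacent to all of $A$ and, if the interval meets $X$, to some vertex of $X$. Add one such vertex to $C'$ for each interval. Since $X\subseteq C'$, this joins the $j+1$ components, using at most $1+j/d$ vertices.

No new component is ever created, so the numbers $j$ add up to at most $q-1$. This gives the size bound. At the end, the neighbors in $C$ of each $y\in C\cap U$ lie in one component of $G[C']$. As $C$ is connected, so is $C'$. For the last statement take $C=V(G)$.
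\end{proof}

\begin{lemma}\label{lem:liftY}
Let $\cW$ be a model of $G$ or of $G_1$ with cost at most $k+1$ and $X\subseteq V(\cW)$. Then $N_G(U)\subseteq V(\cW)$. Consequently, a model of $G_1$ of cost $c\le k$ can be turned in polynomial time into a model of $G$ of cost at most $c+1$.
\end{lemma}
\begin{proof}
A vertex of $S$ with a neighbor in $U$ has $k+3$ marked neighbors in $Y$. So it lies in $V(\cW)$ by Observation~\ref{obs:basic}(b). For the second statement, apply Observation~\ref{obs:basic}(d) in $G_1$. The union of the resulting model covers all edges of $G$.
\end{proof}

\begin{lemma}\label{lem:optY}
We have $\OPT(G_1,k)\le(\frac32+\frac1d)\OPT(G,k)+3$.
\end{lemma}
\begin{proof}
We may assume that $\opt(G)\le k$. Take a model $\cW$ of cost $c\le\opt(G)+1$ whose union $C$ contains $X$. By Lemmas~\ref{lem:liftY} and~\ref{lem:pairs}, we may assume that all bags meeting $U$ have at least three vertices, except possibly one with two vertices. So their number $b$ satisfies $b\le(c+1)/2$. Let $\cK$ be the family of the other bags.

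The union of $\cK$ is connected or empty, and the bags meeting $U$ contain at most $c$ vertices outside $U$. Hence $G[C\setminus U]$ has at most $c+1$ components. Lemma~\ref{lem:reconnect} gives a connected vertex cover $C'$ of $G_1$ that contains $V(\cK)$ and has size at most $|C|+c/d$. By Lemma~\ref{lem:model}(b),
\[
\opt(G_1)\le|C'|-|\cK|\le c+\frac cd+b\le\Big(\frac32+\frac1d\Big)\opt(G)+3.\qedhere
\]
\end{proof}

We now shrink the clique, following the treatment of \textsc{Clique Contraction} in~\cite{GJLST21}. Let $T=V(G_1)\setminus X$.

\begin{marking}\label{ms:X}
For every $t\in T$, mark $2k+2$ neighbors of $t$ in $X$. For every $A\subseteq T$ with $|A|\le d$, including $A=\emptyset$, mark $2k+2$ vertices of $X$ that have no neighbor in $A$.
\end{marking}

\begin{rrule}
Let $G_2$ be obtained from $G_1$ by deleting the unmarked vertices of $X$. Return $(G_2,k)$.
\end{rrule}

\begin{lemma}\label{lem:optX}
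The graph $G_2$ is connected, and $\OPT(G_2,k)\le\OPT(G_1,k)$.
\end{lemma}
\begin{proof}
Delete the unmarked vertices one at a time. Let $H$ be the current graph and $x$ the next vertex. For each neighbor $v$ of $x$, the set $N[v]$ contains $2k+2$ marked vertices of $X$. Therefore $H-x$ is connected.

Let $\cW$ be a model of $H$ of cost at most $k$, with union $C$. If $x\notin C$, then $\cW$ is a model of $H-x$. Suppose that $x\in C$. Every neighbor of $x$ lies in, or has a neighbor in, the clique $(C\cap X)\setminus\{x\}$, because $C$ omits at most one vertex of $X$. So $C\setminus\{x\}$ is a connected vertex cover of $H-x$. Discard the bag containing $x$. Lemma~\ref{lem:model}(b) gives a model of cost at most $(|C|-1)-(|\cW|-1)$, which is the cost of $\cW$.
\end{proof}

\begin{lemma}\label{lem:liftX}
A model $\cW$ of $G_2$ of cost $c\le k$ can be turned in polynomial time into a model of $G_1$ of cost at most $(1+\frac1d)c$.
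\end{lemma}
\begin{proof}
Let $X^\circ$ be the set of deleted vertices, and assume that it is nonempty. Then $2k+2$ vertices of $X$ are marked, so $V(\cW)$ meets $X$. Thus $V(\cW)\cup X^\circ$ is a connected vertex cover of $G_1$.

Every bag $W$ with $|W|\le d$ is adjacent to every $x\in X^\circ$. Otherwise $W\subseteq T$, and $2k+2$ marked vertices of $X$ have no neighbor in $W$. One of them forms a trivial bag by Observation~\ref{obs:basic}(c), a contradiction. So these bags and the singletons of $X^\circ$ form a clique family. At most $c/d$ bags have more than $d$ vertices, and Lemma~\ref{lem:model}(b) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
We have $|T|=k^{\OO(d)}$, so $G_2$ has $k^{\OO(d^2)}$ vertices. It is computed in time $n^{\OO(d)}$. Put $a=\OPT(G,k)$ and $a_2=\OPT(G_2,k)$.

The lifting algorithm first tries all sets of at most $d$ edges of $G$. If one of them is a solution, it returns a smallest one. If none is and $k<d$, it returns a spanning tree. In both cases the value is optimal. So assume that $a>d$. By Lemmas~\ref{lem:optY} and~\ref{lem:optX}, $a_2\le(\frac32+\frac4d)a$.

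Let $v_2$ be the value of the given solution of $(G_2,k)$. If $(1+\frac1d)v_2>k$, return a spanning tree. Otherwise apply Lemma~\ref{lem:liftX} and then Lemma~\ref{lem:liftY}. In either case the returned solution has value $v\le(1+\frac1d)v_2+1$. Since $v\ge a>d$, this implies $v\le\frac{d+1}{d-1}v_2$. Hence
\[
\frac va\le\frac{d+1}{d-1}\Big(\frac32+\frac4d\Big)\frac{v_2}{a_2}.
\]
The factor is at most $\frac32+\epsilon$ for a suitable $d=\OO(1/\epsilon)$.
\end{proof}

\section{Lower Bound on the \FPT{} Approximability of \SC}\label{sec:pih}

\subsection{Hardness under \PIH}

Fix a positive integer $\rho$ and let $\gamma=1/(36\rho^5)$. Let $\Gamma$ be a 2-CSP with $q$ constraints, and let $\deg(v)$ be the number of constraints on the variable $v$. We may assume that every constraint has a satisfying pair. Put $m=\rho q$.

\paragraph{Reduction Algorithm:}
List every constraint $\rho$ times, and index the list by $[m]$. Construct a connected graph $G$ as follows.
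\begin{itemize}
\item Create a clique $Z$. It consists of a block $Z_{v,a}$ of $\deg(v)$ vertices for every variable $v$ and value $a$, and of $6m+2$ further vertices.
\item For every $i\in[m]$, create vertices $g_i$ and $s_i$. Make $\{s_1,\dots,s_m\}$ a clique.
\item Let the $i$-th constraint be on $(u,v)$. For each pair $(a,b)$ that satisfies it, create a \emph{selector} adjacent to $g_i$, to $s_i$, and to all of $Z\setminus(Z_{u,a}\cup Z_{v,b})$. Let $Y_i$ be the set of these selectors.
\item Attach $3m+2$ pendant vertices to every $g_i$, every $s_i$ and every vertex of $Z$.
\end{itemize}

\begin{lemma}\label{lem:yes}
If $\val(\Gamma)=1$, then $\opt(G)\le(2+2/\rho)m$.
\end{lemma}
\begin{proof}
Let $\sigma$ be a satisfying assignment, and let $y_i\in Y_i$ be the selector that agrees with it. Take the bags $\{g_i,y_i,s_i\}$. Take one bag consisting of all blocks $Z_{v,\sigma(v)}$ and one vertex of $Z$ that is in no block. Make every other vertex of $Z$ a trivial bag. This is a model of cost $2m+2q$.
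\end{proof}

\begin{lemma}\label{lem:no}
If $\val(\Gamma)\le\gamma$, then $\opt(G)\ge(5/2-1/\rho)m$.
\end{lemma}
\begin{proof}
Consider a model of cost $c\le3m$ with union $C$. By Observation~\ref{obs:basic}(b), $C$ contains $Z$ and all vertices $g_i$ and $s_i$. Since $C$ is connected and $Y_i$ separates $g_i$ from $Z$, the set $C$ meets every $Y_i$. At least two vertices of $Z$ form trivial bags.

Call a bag \emph{floating} if it avoids $Z$. A connected set that avoids $Z$ and has no selector has at most one neighbor in $Z$. So every floating bag contains a selector. Call a selector \emph{lonely} if it is the only selector of a floating bag. Let $p$ be the number of selectors in $C$, let $p_1$ be the number of lonely ones, and let $m_1$ be the number of sets $Y_i$ that contain a lonely selector. Then $p-p_1\ge m-m_1$. There are at most $|Z|+p_1+(p-p_1)/2$ bags, and $|C|\ge|Z|+2m+p$. Therefore
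\begin{equation}\label{eq:count}
c\ge2m+\frac{p-p_1}2\ge\frac{5m-m_1}2.
\end{equation}

Let $L(v)$ be the set of values $a$ such that every vertex of $Z_{v,a}$ is in a non-trivial bag. The bag of a lonely selector has the same neighbors in $Z$ as the selector. So the pair $(a,b)$ of a lonely selector for a constraint on $(u,v)$ lies in $L(u)\times L(v)$.

We have $\sum_v\deg(v)|L(v)|\le2c\le6\rho q$. Hence at most $q/\rho$ constraints of $\Gamma$ involve a variable with $|L(v)|>6\rho^2$. Now give each variable a uniformly random value from its list, or any value if the list is empty. Each of the other constraints that has a lonely selector is satisfied with probability at least $1/(36\rho^4)$. So there are at most $36\rho^4\gamma q=q/\rho$ of them. It follows that $m_1\le\rho\cdot2q/\rho=2m/\rho$, and~\eqref{eq:count} gives the bound.
\end{proof}

\subsection{Necessity of \PIH}\label{sec:converse}

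A \emph{table system} has $p$ variables with explicitly given nonempty domains, and $q$ constraints of arbitrary arity. Each constraint is given by the list of its allowed tuples.

\begin{lemma}\label{lem:table}
Suppose that \PIH{} is false, and let $\eta>0$. There is an \FPT{} algorithm, with parameter $p+q$, that accepts every satisfiable table system and rejects every table system in which all assignments violate more than $\eta q$ constraints.
\end{lemma}
\begin{proof}
Encode each domain as a subset of $\mathbb F_2^h$, with $h$ logarithmic in the input size. Let $S_j\subseteq[p]$ be the scope of the $j$-th constraint. Introduce a variable $r_j$ that ranges over its allowed tuples, and a variable $H(a)\in\mathbb F_2^h$ for each $a\in\mathbb F_2^p$. For $b\in\mathbb F_2^p$, let $b^{j}$ be $b$ with the coordinates outside $S_j$ set to zero. For every triple $(j,a,b)$ introduce a test that checks both
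\[
H(a)+H(b)=H(a+b)\qquad\text{and}\qquad H(a+b^{j})-H(a)=\sum_{i\in S_j}b_i\,r_j(i).
\]
If $z$ satisfies the system, then $H(a)=\sum_ia_iz_i$ and $r_j=z|_{S_j}$ pass all tests.

Let $\delta=\min\{1/16,\eta/4\}$, and suppose that an assignment fails at most a $\delta$ fraction of the tests. By Proposition~\ref{prop:blr}, $H$ agrees with a linear map $a\mapsto\sum_ia_iz_i$ outside a $2\delta$ fraction of the points. If $r_j\ne z|_{S_j}$, then $\sum_{i\in S_j}b_i(r_j(i)-z_i)\ne0$ for at least half of all $b$. So at least a $\frac12-4\delta\ge\frac14$ fraction of the tests with index $j$ fail. Hence $r_j=z|_{S_j}$ for all but $4\delta q\le\eta q$ indices $j$. A coordinate $z_i$ outside its domain occurs only in the exceptional constraints, and can be reset arbitrarily. Thus some assignment violates at most $\eta q$ constraints.

Each test involves at most five variables. Add a variable for each test, ranging over the passing assignments of these variables, and add binary constraints that check agreement with each of them. If any domain is empty, reject. Otherwise we have a 2-CSP whose parameter is bounded in terms of $p+q$. It is satisfiable if the table system is. If its value is at least $1-\delta/5$, then some assignment fails at most a $\delta$ fraction of the tests. Since \PIH{} is false, an \FPT{} algorithm distinguishes value $1$ from value less than $1-\delta/5$.
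\end{proof}

\begin{lemma}\label{lem:converse}
If \PIH{} is false, then $(1+\epsilon)$-\GSC{} is \FPT{} for every $\epsilon>0$.
\end{lemma}
\begin{proof}
Let $d=\lceil2/\epsilon\rceil$ and $\eta=\epsilon/30$. Given a frame $(T,X,Y)$, the \emph{type} of a vertex $v\in X\cup Y$ records whether $v\in X$, the set $N(v)\cap T$, and whether $v$ has a neighbor in $X$. A \emph{sketch} consists of
\begin{itemize}
\item a frame from Lemma~\ref{lem:frames};
\item disjoint nonempty sets $D_1,\dots,D_p\subseteq X\cup Y$, where $p\le2k+1$, each containing vertices of only one type;
\item a partition $B_1,\dots,B_s$ of $T\cup[p]$ into nonempty sets, and sets $M_1,\dots,M_s\subseteq[p]$.
\end{itemize}
An \emph{assignment} $\phi$ chooses $\phi(j)\in D_j$ for every $j\in[p]$. We extend it by the identity on $T$, and put $C_\phi=T\cup X\cup\phi([p])$. The sketch is \emph{valid} if the following conditions hold.
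\begin{enumerate}
\item[(a)] $\sum_i(|B_i|-1)\le k$.
\item[(b)] $C_\phi$ is connected.
\item[(c)] For any two different indices $i,i'$, either an edge with an end in $T$ joins $\phi(B_i)$ and $\phi(B_{i'})$, or, after possibly exchanging $i$ and $i'$, some $j\in(B_i\cap[p])\setminus M_{i'}$ has $D_j\subseteq X$.
\end{enumerate}
Conditions (b) and (c) depend only on the types, and not on $\phi$. So validity can be checked in polynomial time.

With a sketch we associate a table system with domains $D_1,\dots,D_p$. For every $i$ with $|B_i|\le d$, it has the constraint
\[
\phi(B_i)\text{ is connected and }\miss(\phi(B_i))=\phi(M_i).
\]
The domains are disjoint, so an allowed tuple is determined by its restriction to $B_i$. Hence the table has at most $n^d$ rows and can be computed in polynomial time.

We enumerate the sketches in which each $D_j$ is the intersection of a type class with the $j$-th color class of a coloring from an $(n,p)$-perfect hash family~\cite{NSS95}. There are $f(k)n^{\OO(1)}$ of them, for a computable function $f$. We accept if the algorithm of Lemma~\ref{lem:table} accepts the system of some valid sketch.

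Suppose that $\cW$ is a model of cost at most $k$, and take a listed frame that it fits. Let $W_1,\dots,W_s$ be the bags other than the trivial bags in $X$. They contain at most $2k+1$ vertices outside $T$, since at most one trivial bag lies in $Y$. Some coloring gives these vertices distinct colors. Let $\phi(j)$ be the one of color $j$, and let $D_j$ consist of the vertices with its color and type. Every vertex of $\miss(W_i)$ lies in a non-trivial bag. So we can define $B_i$ and $M_i$ by $\phi(B_i)=W_i$ and $\phi(M_i)=\miss(W_i)$. Conditions (a) and (b) hold. Condition (c) holds because an edge between two bags has an end in $T$ or in $X$. The assignment $\phi$ satisfies all constraints, so we accept.

Conversely, suppose that we accept. Then some valid sketch has an assignment $\phi$ that violates at most $\eta s$ constraints. Let $\cK$ consist of the sets $\phi(B_i)$ for the satisfied constraints, and the singletons of $X\setminus\phi([p])$. Each of these sets $\phi(B_i)$ is adjacent to every vertex of $X$ outside $\phi(B_i)\cup\phi(M_i)$. Together with (c), this shows that $\cK$ is a clique family. By (a), at most $k/d$ indices have $|B_i|>d$. Also $s\le|T|+p\le15k$. By (b) and Lemma~\ref{lem:model}(b),
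\[
\opt(G)\le|C_\phi|-|\cK|\le\sum_i(|B_i|-1)+\frac kd+\eta s\le(1+\epsilon)k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pih}]
Assume (i) and let $\alpha<5/4$. Choose $\rho$ such that $5/2-1/\rho>\alpha(2+2/\rho)$. By Lemmas~\ref{lem:yes} and~\ref{lem:no}, an \FPT{} algorithm for $\alpha$-\GSC, applied to $(G,2m+2q)$, would contradict Proposition~\ref{prop:rep}(a). So (i) implies (ii). Clearly (ii) implies (iii), and (iii) implies (i) by Lemma~\ref{lem:converse}.
\end{proof}

\section{Lower Bound on Lossy Kernels for \SC}\label{sec:nokernel}

Fix a positive integer $r$. In this section $n$ is the length of the \textsc{Sat} instances. We assume that $n$ is large, and constants in the $\OO$-notation may depend on $r$.

Apply Proposition~\ref{prop:rep}(b) with $\gamma=1/(4r^2)$. By repeating the list of constraints cyclically, we make all $\Gamma_x$ with $x\in\{0,1\}^n$ have the same number $q=n^{\OO(1)}$ of constraints, indexed by $[q]$. This at most doubles the value, so $\val(\Gamma_x)\le1/(2r^2)$ for $x\notin\textsc{Sat}$. Let $u_x(e)$ and $v_x(e)$ be the left and right variables of constraint $e$ of $\Gamma_x$. Put
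\[
D=q^{r^2},\qquad M_0=2\cdot4^{r^2}D,\qquad R=2(n+q|\Sigma|),\qquad M=n^2M_0R^{r^2},\qquad m=r(2r+1)M.
\]
These numbers are bounded by a polynomial in $n$. Before giving the reduction we construct two objects that depend only on $n$. They will be part of the advice.

A \emph{group} is a sequence $I=(I_1,\dots,I_r)$ of distinct indices from $[m]$. Groups are \emph{disjoint} if they share no index. Given sets $S_1,\dots,S_m\subseteq[q]$, a group $I$ \emph{covers} a matrix $E\in[q]^{r\times r}$ if $E_{ab}\in S_{I_a}$ for all $a,b$. Note that there are $D$ matrices.

\begin{lemma}\label{lem:disperser}
There are sets $S_1,\dots,S_m\subseteq[q]$ of size $\OO(\log n)$ such that any $D$ pairwise disjoint groups together cover more than three quarters of the matrices.
\end{lemma}
\begin{proof}
Let $\lambda=3\lceil r\log_2m+2\rceil$. For each $i$, choose $\lambda$ independent uniform vectors in $[q]^r$, and let $S_i$ be the set of their entries. For $h\in[\lambda]$, a group $I$ covers the matrix whose $a$-th row is the $h$-th vector of $I_a$. From $D$ disjoint groups we thus obtain $\lambda D$ independent uniform matrices. They all avoid a fixed set containing at least a quarter of the matrices with probability at most $(3/4)^{\lambda D}\le(4m^r)^{-D}$. There are at most $2^D$ such sets and at most $m^{rD}$ choices of groups, so a union bound proves the lemma.
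\end{proof}

Fix such sets. A \emph{label} for an index $i$ is a pair $(x,\sigma)$, where $x\in\{0,1\}^n$ and $\sigma$ assigns values to the variables $u_x(e)$ and $v_x(e)$ for all $e\in S_i$. We call $x$ the \emph{string} of the label. For fixed $i$ and $x$ there are $n^{\OO(1)}$ labels.

A \emph{test} is a pair $(P,P')$ of sets of labels. We use the following tests and their reversals $(P',P)$, which makes $R$ tests in total.
\begin{itemize}
\item For $h\in[n]$: the set $P$ consists of the labels with $x_h=0$, and $P'$ of those with $x_h=1$.
\item For $e\in[q]$ and $\beta\in\Sigma$: the set $P$ consists of the labels $(x,\sigma)$ that assign $\beta$ to $u_x(e)$. The set $P'$ consists of the labels $(x,\sigma)$ that assign to $v_x(e)$ a value $\beta'$ such that $(\beta,\beta')$ violates constraint $e$ of $\Gamma_x$.
\end{itemize}
Two labels \emph{conflict} if, for some test $(P,P')$, the first is in $P$ and the second is in $P'$. Labels with different strings conflict. Labels with the same string $x$ conflict if one gives a value to $u_x(e)$, the other gives a value to $v_x(e)$, and these values violate $e$. Labels obtained by restricting one satisfying assignment of $\Gamma_x$ never conflict.

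A \emph{labelled group} is a group together with a label for each of its indices, where \emph{none of the strings is in} \textsc{Sat}. Two disjoint labelled groups \emph{clash} if every label of one conflicts with every label of the other.

\begin{lemma}\label{lem:clash}
Among any $M_0$ pairwise disjoint labelled groups, some two clash.
\end{lemma}
\begin{proof}
Divide the groups into two families $\cI$ and $\cJ$ of equal size. We first make the strings behave uniformly. Fix $(a,b)\in[r]^2$. Let $f(I)$ be the string of the $a$-th label of $I\in\cI$, and let $g(J)$ be the string of the $b$-th label of $J\in\cJ$. We claim that we can keep at least a quarter of each family so that either $f(I)\ne g(J)$ for all $I$ and $J$, or $f$ and $g$ are equal to the same constant.

Order the strings lexicographically, and let $\mu$ and $\nu$ be medians of $f$ and $g$. If $\mu<\nu$, keep the groups with $f\le\mu$ and those with $g\ge\nu$. The case $\mu>\nu$ is symmetric. Suppose that $\mu=\nu$. If both functions equal $\mu$ on at least a quarter of their families, keep those groups. Otherwise, say that $f=\mu$ on less than a quarter of $\cI$. Then $f<\mu$ on more than a quarter of $\cI$. Keep those groups and the groups with $g\ge\mu$. This proves the claim.

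Apply the claim to all $r^2$ pairs in turn. At least $D$ groups remain in each family. Call $(a,b)$ \emph{tied} if the second outcome occurred, and let $x^{ab}\notin\textsc{Sat}$ be the common string. For a pair $(a,b)$ that is not tied, the two labels always conflict.

Choose $E\in[q]^{r\times r}$ uniformly at random. For each tied pair, let $u_{ab}$ and $v_{ab}$ be the left and right variables of constraint $E_{ab}$ of $\Gamma_{x^{ab}}$. Fix an order on the groups. Let $I$ be the first group of $\cI$ such that, for every tied $(a,b)$, its $a$-th label assigns a value to $u_{ab}$. Let $J$ be the first group of $\cJ$ such that, for every tied $(a,b)$, its $b$-th label assigns a value to $v_{ab}$. The group $I$ exists if a member of $\cI$ covers $E$. The group $J$ exists if a member of $\cJ$ covers the transpose of $E$. By Lemma~\ref{lem:disperser}, both exist with probability more than $1/2$.

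Consider a tied pair $(a,b)$, and condition on all entries of $E$ other than $E_{ab}$. Then $I$ depends only on $u_{ab}$, and $J$ depends only on $v_{ab}$. So the value that the $a$-th label of $I$ gives to $u_{ab}$ is a function of $u_{ab}$, and likewise for the $b$-th label of $J$ and $v_{ab}$. As $\Gamma_{x^{ab}}$ is bipartite, these two functions form a partial assignment to its variables. Hence, with probability at most $1/(2r^2)$, both groups exist and the two values satisfy constraint $E_{ab}$.

The sum of these probabilities over the tied pairs is at most $1/2$. So for some $E$, both $I$ and $J$ exist and the constraints of all tied pairs are violated. These two groups clash.
\end{proof}

An edge of our graph will be able to express only one test, so we choose a single test for each pair of indices.

\begin{lemma}\label{lem:tests}
One can choose a test $(P_{ij},P_{ji})$ for every pair $i<j$ in $[m]$ such that the following holds. Among any $M$ pairwise disjoint labelled groups there are two, $I$ and $J$, such that for all indices $i$ of $I$ and $j$ of $J$, the label of $i$ is in $P_{ij}$ and the label of $j$ is in $P_{ji}$.
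\end{lemma}
\begin{proof}
Choose the tests independently and uniformly. Fix $M$ pairwise disjoint labelled groups. By Lemma~\ref{lem:clash} and Tur\'an's theorem, at least $\frac M2(\frac M{M_0}-1)\ge M^2/(4M_0)$ pairs of them clash. A clashing pair has the required property with probability at least $R^{-r^2}$. These events are independent, because different pairs of groups involve different pairs of indices. So none of them occurs with probability at most
\[
\exp\Big(-\frac{M^2}{4M_0R^{r^2}}\Big)=\exp(-Mn^2/4).
\]
Each index has $2^nn^{\OO(1)}$ labels, so there are only $\exp(\OO(Mn))$ choices of $M$ labelled groups. A union bound completes the proof for large $n$.
\end{proof}

Fix such tests. They can be described by $n^{\OO(1)}$ bits.

\paragraph{Reduction Algorithm:}
Given strings $x^1,\dots,x^t\in\{0,1\}^n$, construct a graph $G$ as follows.
\begin{itemize}
\item For each $i\in[m]$, create vertices $g_i$ and $s_i$. Create a set $Y_i$ with one vertex for every label of $i$ whose string is among $x^1,\dots,x^t$.
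\item Join each $y\in Y_i$ to $g_i$ and $s_i$. For $j\ne i$, join $y$ to $s_j$ unless the label of $y$ is in $P_{ij}$.
\item Attach $3m+2$ pendant vertices to every $g_i$ and every $s_i$. Add one more vertex adjacent to all of $s_1,\dots,s_m$.
\end{itemize}
The graph is connected. Given the sets $S_i$ and the tests, it can be built in time polynomial in $n+t$.

\begin{lemma}\label{lem:compose}
If one of $x^1,\dots,x^t$ is in \textsc{Sat}, then $\opt(G)\le2m$. Otherwise $\opt(G)\ge(3-4/r)m$.
\end{lemma}
\begin{proof}
Suppose that one of the strings, $x$, is in \textsc{Sat}. Restrict a satisfying assignment of $\Gamma_x$ to obtain a label for each $i$, and let $y_i\in Y_i$ be its vertex. No two of these labels conflict. So for $i\ne j$, at least one of $y_is_j$ and $y_js_i$ is an edge. The bags $\{g_i,y_i,s_i\}$ form a model of cost $2m$.

Now suppose that no string is in \textsc{Sat}, and consider a model of cost $c\le3m$. Its union contains all vertices $g_i$ and $s_i$, by Observation~\ref{obs:basic}(b). The union is connected, so it also contains some $y_i\in Y_i$ for each $i$. Fix one such vertex, and call $g_i,y_i,s_i$ the \emph{core vertices} of index $i$. A bag is \emph{pure} if it contains only core vertices. Any other bag contributes at least its number of core vertices to the cost. Hence $c$ is at least $3m$ minus the number of pure bags.

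At most $3m/r$ pure bags have more than $r$ vertices. Suppose that at least $m/r=(2r+1)M$ pure bags have at most $r$ vertices. Each of them shares an index with at most $2r$ others. So we can greedily select $M$ of them with pairwise disjoint index sets. Since $rM\le m$, we can extend these sets to pairwise disjoint groups. Give each index $i$ the label of $y_i$.

By Lemma~\ref{lem:tests}, there are two of these groups such that neither $y_is_j$ nor $y_js_i$ is an edge, for any $i$ in the first and $j$ in the second. These are the only possible edges between core vertices of different indices. So the two corresponding bags are not adjacent, a contradiction. Thus there are at most $4m/r$ pure bags.
\end{proof}

It remains to apply the covering argument of Fortnow and Santhanam~\cite{FS11}, as in the gap compositions of~\cite{LPRS17}. We give the details because our composition uses advice.

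\begin{proof}[Proof of Theorem~\ref{thm:nokernel}]
Suppose that there is an $\alpha$-approximate polynomial kernel with $\alpha<3/2$. Choose $r$ such that $3-4/r>2\alpha$, and put $k=3m$. The parameter $k$ does not depend on the number of strings. So we can choose $t=n^{\OO(1)}$ such that the kernel has fewer than $t$ bits on every instance with parameter $k$. For a $t$-tuple $\bar x$ of strings of length $n$, let $\kappa(\bar x)$ be the kernel of the instance $(G,k)$ built from $\bar x$. The map $\kappa$ takes at most $2^t$ values.

Let $B$ be a nonempty subset of $\{0,1\}^n\setminus\textsc{Sat}$. Some value of $\kappa$ is taken on at least $(|B|/2)^t$ tuples in $B^t$. At least $|B|/2$ strings of $B$ occur in these tuples. Start with $B=\{0,1\}^n\setminus\textsc{Sat}$, and repeatedly record such a value and remove the strings that occur. We obtain a list of at most $n+1$ kernels with the following property. Every $x\in\{0,1\}^n\setminus\textsc{Sat}$ occurs in a tuple $\bar x$ with no entry in \textsc{Sat} such that $\kappa(\bar x)$ is on the list.

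The advice for length $n$ consists of the sets $S_i$, the tests, this list, and an optimal solution for each kernel on the list. On input $x$, guess a tuple $\bar x$ containing $x$, and check that $\kappa(\bar x)$ is on the list. Lift the stored solution to $(G,k)$, and accept if its value exceeds $2\alpha m$.

If $x\notin\textsc{Sat}$, then for a suitable guess Lemma~\ref{lem:compose} shows that every solution has value at least $(3-4/r)m>2\alpha m$. So some guess is accepted. If $x\in\textsc{Sat}$, then $\OPT(G,k)\le2m$ for every guess. The lifted solution has value at most $2\alpha m$, so no guess is accepted. Hence the complement of \textsc{Sat} is in $\mathsf{NP/poly}$, that is, \collapse.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We proved the conjecture of Gunda et al.\ that \SC{} has a $\frac54$-\FPT-approximation algorithm. The gap problem is hard for every smaller ratio exactly when \PIH{} holds. In particular, a proof of $\mathsf{W[1]}$-hardness for any constant gap would show that $\FPT\ne\mathsf{W[1]}$ implies \PIH. For polynomial kernels the threshold is $\frac32$, unless \collapse. So the ratios in $[\frac54,\frac32)$ can be reached in \FPT{} time, but not by polynomial kernels.

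Two questions about kernels remain. Our bounds do not decide whether there is a polynomial kernel with ratio exactly $\frac32$. Also, our kernel has size $k^{\OO(1/\epsilon^2)}$ and running time $n^{\OO(1/\epsilon)}$. Can either exponent be made independent of $\epsilon$?

\begin{thebibliography}{99}\small

\bibitem{ALSZ19} A.~Agrawal, D.~Lokshtanov, S.~Saurabh, and M.~Zehavi. Split contraction: The untold story. \emph{ACM Trans. Comput. Theory}, 11(3), 2019.

\bibitem{ALMSS98} S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, and M.~Szegedy. Proof verification and the hardness of approximation problems. \emph{J. ACM}, 45(3), 1998.

\bibitem{BCLR08} M.~Ben-Or, D.~Coppersmith, M.~Luby, and R.~Rubinfeld. Non-abelian homomorphism testing, and distributions close to their self-convolutions. \emph{Random Struct. Algorithms}, 32(1), 2008.

\bibitem{BLR93} M.~Blum, M.~Luby, and R.~Rubinfeld. Self-testing/correcting with applications to numerical problems. \emph{J. Comput. Syst. Sci.}, 47(3), 1993.

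\bibitem{Cai96} L.~Cai. Fixed-parameter tractability of graph modification problems for hereditary properties. \emph{Inf. Process. Lett.}, 58(4), 1996.

\bibitem{CG13} L.~Cai and C.~Guo. Contracting few edges to remove forbidden induced subgraphs. In \emph{IPEC}, 2013.

\bibitem{Cla26} Claude (Anthropic). A $2^{o(n)}$ time algorithm for 3-SAT. Preprint, hexagon:2610.00577, October 2026.

\bibitem{DFRS04} F.~Dehne, M.~Fellows, F.~Rosamond, and P.~Shaw. Greedy localization, iterative compression, and modeled crown reductions. In \emph{IWPEC}, 2004.

\bibitem{DW71} S.~E. Dreyfus and R.~A. Wagner. The Steiner problem in graphs. \emph{Networks}, 1(3), 1971.

\bibitem{FH77} S.~F\"oldes and P.~L. Hammer. Split graphs. In \emph{Proc. 8th Southeastern Conference on Combinatorics, Graph Theory and Computing}, 1977.

\bibitem{FS11} L.~Fortnow and R.~Santhanam. Infeasibility of instance compression and succinct PCPs for NP. \emph{J. Comput. Syst. Sci.}, 77(1), 2011.

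\bibitem{GJLST21} S.~Gunda, P.~Jain, D.~Lokshtanov, S.~Saurabh, and P.~Tale. On the parameterized approximability of contraction to classes of chordal graphs. \emph{ACM Trans. Comput. Theory}, 2021. arXiv:2006.10364.

\bibitem{GLRSW24} V.~Guruswami, B.~Lin, X.~Ren, Y.~Sun, and K.~Wu. Parameterized Inapproximability Hypothesis under ETH. In \emph{STOC}, 2024. arXiv:2311.16587.

\bibitem{KLM24} Karthik~C.~S., E.~Lee, and P.~Manurangsi. On equivalence of parameterized inapproximability of $k$-median, $k$-max-coverage, and 2-CSP. arXiv:2407.08917, 2024.

\bibitem{Lin21} B.~Lin. Constant approximating $k$-clique is W[1]-hard. In \emph{STOC}, 2021.

\bibitem{LPRS17} D.~Lokshtanov, F.~Panolan, M.~S. Ramanujan, and S.~Saurabh. Lossy kernelization. In \emph{STOC}, 2017. arXiv:1604.04111.

\bibitem{LRSZ20} D.~Lokshtanov, M.~S. Ramanujan, S.~Saurabh, and M.~Zehavi. Parameterized complexity and approximability of directed odd cycle transversal. In \emph{SODA}, 2020.

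\bibitem{NSS95} M.~Naor, L.~J. Schulman, and A.~Srinivasan. Splitters and near-optimal derandomization. In \emph{FOCS}, 1995.

\bibitem{Ope26} OpenAI. The Exponential Time Hypothesis is false. Preprint, github.com/openai/math, October 2026.

\bibitem{Rao11} A.~Rao. Parallel repetition in projection games and a concentration bound. \emph{SIAM J. Comput.}, 40(6), 2011.

\bibitem{Raz98} R.~Raz. A parallel repetition theorem. \emph{SIAM J. Comput.}, 27(3), 1998.

\bibitem{Zuc96} D.~Zuckerman. On unapproximable versions of NP-complete problems. \emph{SIAM J. Comput.}, 25(6), 1996.

\end{thebibliography}
\end{document}
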